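\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Trace forms and exponential growth]{Trace forms, group actions,
and exponential growth of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lie algebra, polynomial identity, codimension, PI-exponent,
group action, grading, trace form}

\subjclass[2020]{Primary 17B01; Secondary 17B40, 17B70, 16R10.}

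\begin{abstract}
Let a group $G$ act by automorphisms on a finite dimensional non-nilpotent
Lie algebra over a field of characteristic~$0$. We give a short proof that
the codimensions of its polynomial $G$-identities grow, up to polynomial
factors, as the powers of an integer. For finite $G$ this is a theorem of
A.\,S.~Gordienko, and for trivial $G$ a theorem of M.\,V.~Zaicev.
The proof uses neither representations of symmetric groups nor central
polynomials, and it applies to an arbitrary group.
\end{abstract}

\maketitle

\section{Introduction}

Amitsur's conjecture predicts that the $n$th root of the $n$th codimension
of a PI-algebra tends to an integer. It was confirmed for associative
algebras by A.~Giambruno and M.\,V.~Zaicev (see~\cite[Chapter~6]{GZ})
and for finite dimensional Lie algebras by M.\,V.~Zaicev~\cite{Zai}.
A.\,S.~Gordienko~\cite{Gor} extended the latter result to Lie algebras
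acted on by a finite group or graded by a finite Abelian group.
He later treated gradings by any group, actions of reductive algebraic groups
and of certain Hopf algebras~\cite{GorH}, and actions of any group on a Lie
algebra whose solvable radical is nilpotent~\cite{GorF}.
For gradings by semigroups the limit may be irrational,
as G.~Janssens showed~\cite{Jan}.

The proofs in~\cite{Gor, GorH} develop the method of~\cite{Zai}.
One bounds the multiplicities in the $S_n$-cocharacter, restricts the
shapes of its Young diagrams by a rewriting process, builds
multialternating polynomials from a central polynomial, and glues them
together using invariant Levi and Wedderburn--Malcev decompositions.

In this article we prove the main results of~\cite{Gor}
(Theorems~\ref{ThGr} and~\ref{ThG} below) without any of these steps,
by estimating dimensions of spaces of multilinear maps directly.
The whole proof is contained in
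Sections~\ref{SecUpper}--\ref{SecLower}.

\subsection{Graded identities and their codimensions}

Throughout, $F$ is a field of characteristic~$0$, $L\ne 0$ is a Lie algebra
over $F$ of finite dimension $m$, and long commutators are left-normed.

Let $L=\bigoplus_{g\in G}L^{(g)}$ be graded by an Abelian group $G$,
with projections $\pr_g\colon L\to L^{(g)}$.
The \textit{graded codimension} $c_n^{\mathrm{gr}}(L)$ is the dimension
of the space of multilinear graded Lie polynomials of degree $n$
modulo the graded identities of $L$. The homogeneous components of an
element of $L$ can be prescribed independently, so
$c_n^{\mathrm{gr}}(L)$ is the dimension of the span of the maps
\begin{equation}\label{EqGr}
(x_1,\ldots,x_n)\mapsto
[\pr_{g_1}x_{\sigma(1)},\ldots,\pr_{g_n}x_{\sigma(n)}],
\qquad \sigma\in S_n,\ g_i\in G,
\end{equation}
in $\Hom_F(L^{\otimes n};L)$.

\begin{theorem}\label{ThGr}
If $L$ is not nilpotent and is graded by an Abelian group, then for some
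$d\in\mathbb N$, $C_1,C_2>0$, and $r_1,r_2\in\mathbb R$ we have
$$C_1n^{r_1}d^n\leqslant c_n^{\mathrm{gr}}(L)\leqslant C_2n^{r_2}d^n
\quad\text{for every } n\in\mathbb N.$$
\end{theorem}

We deduce this from Theorem~\ref{ThG} in Subsection~\ref{SubDual}.

\subsection{$G$-identities and their codimensions}

Now let a group $G$ act on $L$ by automorphisms $x\mapsto x^g$.
The \textit{$G$-codimension} $c_n^G(L)$ is the dimension of the span of
the commutators $[x_{\sigma(1)}^{g_1},\ldots,x_{\sigma(n)}^{g_n}]$
modulo the $G$-identities of $L$. By anticommutativity,
$c_n^G(L)=\dim W_n$, where $W_n\subseteq\Hom_F(L^{\otimes n};L)$ is spanned
by the maps
\begin{equation}\label{EqW}
(x_1,\ldots,x_n)\mapsto
\bigl(\ad x_{\sigma(1)}^{g_1}\bigr)\cdots
\bigl(\ad x_{\sigma(n-1)}^{g_{n-1}}\bigr)\,x_{\sigma(n)}^{g_n},
\qquad \sigma\in S_n,\ g_i\in G.
\end{equation}

\begin{theorem}\label{ThG}
If $L$ is not nilpotent and a group $G$ acts on $L$ by automorphisms,
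then for some $d\in\mathbb N$, $C_1,C_2>0$, and $r_1,r_2\in\mathbb R$ we have
$$C_1n^{r_1}d^n\leqslant c_n^G(L)\leqslant C_2n^{r_2}d^n
\quad\text{for every } n\in\mathbb N.$$
\end{theorem}

\begin{corollary}
The limit $\lim_{n\to\infty}\sqrt[n]{c_n^G(L)}$ exists and is an integer.
\end{corollary}

\begin{remark}
For finite $G$ this is~\cite[Theorem~2]{Gor}. We do not know an earlier
proof for arbitrary $G$ and $L$. Anti-automorphisms may be allowed as well:
the negative of an anti-automorphism is an automorphism, and signs
do not affect $W_n$.
\end{remark}

The rank of a family of vectors is unchanged by a field extension.
Applying this to the maps~\eqref{EqGr} and~\eqref{EqW}, we may and do assume
from now on that \textit{$F$ is algebraically closed}.

\subsection{Duality between gradings and actions}\label{SubDual}

\begin{proof}[Proof of Theorem~\ref{ThGr}]
The group $\widehat G=\Hom(G,F^*)$ acts on $L$ by the automorphisms
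$\sum_g\psi(g)\pr_g$, $\psi\in\widehat G$. They span a unital subalgebra
of the finite product of fields $\bigoplus_{L^{(g)}\ne0}F\pr_g$.
Since $F^*$ contains a copy of $\mathbb Q/\mathbb Z$, characters separate
the elements of $G$, so this subalgebra is the whole product.
Hence $c_n^{\mathrm{gr}}(L)=c_n^{\widehat G}(L)$,
and Theorem~\ref{ThG} applies.
\end{proof}

\subsection{Formula for the exponent}\label{SubFormula}

Let $A\subseteq\End_F(L)$ be the associative algebra generated by $1$ and
$\ad L$. (The operators from $G$ are not included.) Let $J$ be its Jacobson
radical, $J^p=0$. By the Wedderburn--Malcev theorem, $A=A_0\oplus J$ for a
subalgebra
$$A_0=A_1\oplus\dots\oplus A_q,\qquad A_i\cong M_{m_i}(F).$$
Denote by $\rho_i\colon A\to A_i$ the projection. Traces and determinants
on $A_i$ are those of $m_i\times m_i$ matrices. The map
$x\mapsto\rho_i(\ad x)$ makes $M_i:=F^{m_i}$ an irreducible $L$-module.
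For $\Omega\subseteq\{1,\ldots,q\}$ consider the ideal
$$K(\Omega):=\{x\in L\mid \rho_i(\ad x^g)=0
\text{ for all } i\in\Omega,\ g\in G\}.$$
We call $\Omega$ \textit{linked} if $\Omega=\{i_1,\ldots,i_r\}$,
$r\geqslant1$, where
$$A_{i_1}\,A\,A_{i_2}\,A\cdots A\,A_{i_r}\ne0.$$
It makes no difference whether repeated indices are allowed here, since
a repeated factor can be absorbed into $A$.
We prove Theorem~\ref{ThG} with
\begin{equation}\label{Eqd}
d:=\max\{\dim L/K(\Omega)\mid \Omega\text{ is linked}\}.
\end{equation}

\begin{example}
Let $L$ be the direct sum of simple ideals $L_1,\ldots,L_q$.
Then $A=\bigoplus_i\End_F(L_i)$ and only singletons are linked.
So $d$ is the largest dimension of a minimal $G$-invariant ideal,
as in~\cite{Gor}.
\end{example}

\subsection{Outline of the proof}

The upper bound (Section~\ref{SecUpper}) follows by expanding~\eqref{EqW}
along the decomposition of $A$. For the lower bound, we find in
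Section~\ref{SecForms} a linear combination $\beta$ of trace forms that is
nondegenerate on $L/K(\Omega)$. We show that the products
$\beta(x_{\sigma(1)},x_{\sigma(2)})\cdots
\beta(x_{\sigma(2k-1)},x_{\sigma(2k)})$
span a space of dimension at least $d^{2k}$ divided by a power of $k$.
In Section~\ref{SecLower} we realize all these products by Lie polynomials
with a bounded number of extra variables. The key point is that a product
of \textit{arbitrarily many} traces $\tr y_1\cdots\tr y_k$ is a coefficient of
\textit{one} determinant, $\det\bigl((1+t_1y_1)\cdots(1+t_ky_k)\bigr)$.

Section~\ref{SecCompare} is not needed for Theorems~\ref{ThGr}
and~\ref{ThG}. There we check that~\eqref{Eqd} agrees with the formula
given in~\cite{Gor}, so that this formula is recovered too.

Several ingredients come from earlier work. Linked sets are modelled on the
Giambruno--Zaicev formula for associative algebras~\cite[Chapter~6]{GZ}.
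The enveloping associative algebra, and the choice of a nonzero product
with as many radical factors as possible, are used in~\cite{GorR}
and~\cite[Section~6]{Gor}. Multiplying a polynomial by trace forms is an idea
of Yu.\,P.~Razmyslov~\cite{Raz}; in~\cite{GSZ} and~\cite[Section~5]{Gor} it is
carried out with alternating polynomials, which our determinant replaces.
The Gram matrix in Lemma~\ref{LemPair} is well known in the integration
theory of orthogonal groups~\cite{CS, ZJ}, and bounding a rank by two
traces is a standard device (see, e.g.,~\cite{Alon}).

Besides the Wedderburn--Malcev theorem and Schur's lemma, the proof of
Theorem~\ref{ThG} quotes two textbook facts on finite dimensional Lie
algebras and representations in characteristic~$0$
\cite[Chapter~I, \S6]{Bou}.
\begin{itemize}
\item[(a)] A Lie algebra with a faithful completely reducible representation
is the direct sum of its center and simple ideals.
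\item[(b)] The trace form of a nonzero representation of a simple Lie
algebra is nondegenerate.
\end{itemize}

\section{Upper bound}\label{SecUpper}

\begin{theorem}\label{ThUpper}
For $n>p$ we have $c_n^G(L)\leqslant 2^qm^{p+1}n^pd^{n-p}$.
In particular, $L$ is nilpotent if $d=0$.
\end{theorem}

\begin{proof}
Write $\ad y=\rho_1(\ad y)+\dots+\rho_q(\ad y)+\nu(y)$, where
$\nu\colon L\to J$ is linear. Do this in each of the $n-1$ operator factors
of~\eqref{EqW} and expand. A nonzero term has at most $p-1$ factors from $J$.
Hence it has at least $n-p$ factors of the form $\rho_i(\ad x_j^g)$,
and the set $\Omega$ of the indices $i$ occurring in such factors is linked.
The term vanishes as soon as one of the corresponding variables $x_j$
lies in $K(\Omega)$.

So the term is a multilinear map $L^n\to L$ that factors through
$L/K(\Omega)$ in each of some $n-p$ variables. For a fixed $\Omega$ and a fixed
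set of variables, such maps form a space of dimension at most
$m^{p+1}d^{n-p}$. There are at most $2^q$ choices for $\Omega$ and at most
$n^p$ for the set of variables.
\end{proof}

\section{Trace forms}\label{SecForms}

Fix a linked set $\Omega$ with $\dim L/K(\Omega)=d>0$ and put
$\bar L:=L/K(\Omega)$. For $i\in\Omega$ and $g\in G$ the map
$\varphi_{i,g}(x):=\rho_i(\ad x^g)$ is an irreducible representation
of $\bar L$. Let $\mathcal B$ be the span of the trace forms
$\tr\bigl(\varphi_{i,g}(x)\varphi_{i,g}(y)\bigr)$ on $\bar L$.

\begin{lemma}\label{LemForm}
The space $\mathcal B$ contains a nondegenerate form.
\end{lemma}

\begin{proof}
The kernels of the $\varphi_{i,g}$ have zero intersection in $\bar L$, and
already finitely many of them do. By~(a),
$\bar L=Z\oplus L_1\oplus\dots\oplus L_s$, where $Z$ is the center and the
$L_j$ are simple ideals. Every form in $\mathcal B$ is symmetric and
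invariant, and $L_j=[L_j,L_j]$, so the summands are orthogonal for every
such form.

Each summand admits a form in $\mathcal B$ that is nondegenerate on it.
For $L_j$, take a representation $\varphi_{i,g}$ that is nonzero on $L_j$
and apply~(b). On $Z$, Schur's lemma gives
$\varphi_{i,g}(z)=\chi_{i,g}(z)\cdot1$, and the functionals $\chi_{i,g}$
span $Z^*$. Choose a basis of $Z^*$ among them. The sum of the corresponding
trace forms $m_i\chi_{i,g}(x)\chi_{i,g}(y)$ is nondegenerate on $Z$.

Thus the Gram determinants of the summands are nonzero polynomial functions
on $\mathcal B$. As $F$ is infinite, they are all nonzero at some point.
\end{proof}

A \textit{pairing} is a partition of $\{1,\ldots,2k\}$ into two-element sets.
For a symmetric bilinear form $\beta$ and a pairing $\pi$ put
$\beta_\pi(x_1,\ldots,x_{2k}):=\prod_{\{a,b\}\in\pi}\beta(x_a,x_b)$.

\begin{lemma}\label{LemPair}
If $\beta$ is a nondegenerate symmetric form on a space of dimension
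$d\geqslant 1$, then the functions $\beta_\pi$ span a space of dimension
at least $d^{2k}/(2k)^{d^2}$.
\end{lemma}

\begin{proof}
In an orthonormal basis, the array of values of $\beta_\pi$ is the indicator
of the maps $\{1,\ldots,2k\}\to\{1,\ldots,d\}$ that are constant on the pairs
of $\pi$. These arrays have integer entries, so we may compute their rank
over $\mathbb R$. It equals the rank of their Gram matrix
$\Gamma=(d^{\,c(\pi,\tau)})_{\pi,\tau}$, where $c(\pi,\tau)$ is the number of
cycles in the multigraph formed by the pairs of $\pi$ and of $\tau$.

For every $\pi$,
\begin{equation}\label{EqLoops}
\sum_\tau z^{c(\pi,\tau)}=z(z+2)\cdots(z+2k-2).
\end{equation}
Indeed, fix $\{a,b\}\in\pi$. Each $\tau$ arises exactly once from a pairing
of the other $2k-2$ points, in one of two ways. Either we add the pair
$\{a,b\}$, which creates one more cycle. Or we choose one of the $2k-2$
points $u$ and replace its pair $\{u,v\}$ by $\{u,a\}$ and $\{b,v\}$,
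which preserves the number of cycles. So~\eqref{EqLoops} follows by induction.

The number of pairings is $P=\prod_{j=0}^{k-1}(2j+1)$. We have
$\tr\Gamma=Pd^k$ and, by~\eqref{EqLoops},
$\tr\Gamma^2=P\prod_{j=0}^{k-1}(2j+d^2)$.
The Cauchy--Schwarz inequality for the nonzero eigenvalues of $\Gamma$ gives
$$\rank\Gamma\geqslant\frac{(\tr\Gamma)^2}{\tr\Gamma^2}
=d^{2k}\prod_{j=0}^{k-1}\frac{2j+1}{2j+d^2}.$$
Finally,
$$\prod_{j=0}^{k-1}\frac{2j+d^2}{2j+1}
\leqslant\prod_{i=1}^{2k-1}\Bigl(1+\frac{d^2}{i}\Bigr)
\leqslant\prod_{i=1}^{2k-1}\Bigl(1+\frac1i\Bigr)^{d^2}=(2k)^{d^2}.
\qedhere$$
\end{proof}

\section{Lower bound}\label{SecLower}

We keep the set $\Omega$ from Section~\ref{SecForms} and put
$N:=\sum_{i\in\Omega}m_i$. The point of the next lemma is that $N$
does not depend on $k$.

\begin{lemma}\label{LemTrace}
There is a nonzero $w\in A$ with the following property. For all $k$ and all
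$i_1,\ldots,i_k\in\Omega$, the map
$$A^k\to A,\qquad (y_1,\ldots,y_k)\mapsto
\tr\rho_{i_1}(y_1)\cdots\tr\rho_{i_k}(y_k)\,w,$$
is a linear combination of maps of the form
\begin{equation}\label{EqWords}
(y_1,\ldots,y_k)\mapsto u_0Y_1u_1Y_2\cdots Y_Nu_N.
\end{equation}
Here $u_0,\ldots,u_N\in A$ are constants, and $Y_1,\ldots,Y_N$ are possibly
empty words in $y_1,\ldots,y_k$ that together contain each $y_j$ exactly once.
\end{lemma}

\begin{proof}
Renumber the $A_i$ so that $\Omega=\{1,\ldots,r\}$ and
$A_1AA_2\cdots AA_r\ne0$. Let $e^{(i)}_{st}$ be the matrix units of $A_i$
and $e_i:=e^{(i)}_{11}$. Since $A_i=A_ie_iA_i$, we have
$Ae_1Ae_2\cdots Ae_r\ne0$. Put $J^0:=A$ and choose a product
$$w=v_1e_1v_2e_2\cdots v_re_r\ne0,\qquad v_i\in J^{n_i},$$
with $n_1+\dots+n_r$ as large as possible. By maximality,
\begin{equation}\label{EqMax}
v_1b_1v_2b_2\cdots v_rb_r=\gamma_1\cdots\gamma_r\,w
\quad\text{whenever } b_i\in\gamma_ie_i+Je_i,\ \gamma_i\in F.
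\end{equation}

For $a\in A$ the element $e^{(i)}_{1s}\,a\,e^{(i)}_{t1}$ lies in
$\rho_i(a)_{st}\,e_i+Je_i$. Therefore
$$D_i(a):=\sum_{\sigma\in S_{m_i}}(\sign\sigma)
\bigl(e^{(i)}_{11}\,a\,e^{(i)}_{\sigma(1)1}\bigr)\cdots
\bigl(e^{(i)}_{1m_i}\,a\,e^{(i)}_{\sigma(m_i)1}\bigr)$$
lies in $\det\rho_i(a)\,e_i+Je_i$. By~\eqref{EqMax}, for all
$a_1,\ldots,a_r\in A$ we get
\begin{equation}\label{EqDet}
\det\rho_1(a_1)\cdots\det\rho_r(a_r)\,w=v_1D_1(a_1)\cdots v_rD_r(a_r).
\end{equation}
The right hand side is a sum of products, each consisting of $N$ factors
$a_i$ separated by constants.

Substitute $a_i=\prod_{j\colon i_j=i}(1+t_jy_j)$, where $t_j\in F$ and the
factors are ordered by $j$. Both sides of~\eqref{EqDet} become polynomials in
$t_1,\ldots,t_k$, and we compare the coefficients of $t_1\cdots t_k$.
The left hand side equals
$\prod_{j=1}^k\det\bigl(1+t_j\rho_{i_j}(y_j)\bigr)\,w$, so its coefficient is
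$\prod_{j=1}^k\tr\rho_{i_j}(y_j)\,w$. The coefficient on the right is a linear
combination of expressions~\eqref{EqWords}.
\end{proof}

\begin{lemma}\label{LemStep}
For every $n\in\mathbb N$ we have $c^G_{n+1}(L)\leqslant m^3(n+1)^2c^G_n(L)$.
\end{lemma}

\begin{proof}
Treat the innermost commutator in~\eqref{EqW} as a single argument. We see
that $W_{n+1}$ is contained in the span of the maps $f(\mu(x_a,x_b),\ldots)$,
where $f\in W_n$, $\mu\in\Hom_F(L^{\otimes2};L)$, $a\ne b$, and the dots stand
for the remaining variables in their natural order. It suffices to let $f$
and $\mu$ run over bases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThG}]
Theorem~\ref{ThUpper} gives $d\geqslant1$ and the upper bound; the finitely
many $n\leqslant p$ are covered by enlarging $C_2$.

Fix a basis of $L$. Choose $\ell$ such that $A$ is spanned by products of at
most $\ell$ operators $\ad b$ with $b$ in this basis, and put $h:=(N+1)\ell+1$.
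Take $w$ from Lemma~\ref{LemTrace} and a basis element $b_0$ with $wb_0\ne0$.
Take $\beta$ from Lemma~\ref{LemForm}, and regard it as a form on $L$.

Let $\pi$ be a pairing of $\{1,\ldots,2k\}$. Then $\beta_\pi$ is a linear
combination of products $\prod_{j=1}^k\tr\rho_{i_j}(y_j)$, where
$i_j\in\Omega$, $y_j=(\ad x_a^{g_j})(\ad x_b^{g_j})$, $g_j\in G$, and
$\{a,b\}$ is the $j$th pair of $\pi$. By Lemma~\ref{LemTrace}, the map
\begin{equation}\label{EqBeta}
(x_1,\ldots,x_{2k})\mapsto\beta_\pi(x_1,\ldots,x_{2k})\,wb_0
\end{equation}
is a linear combination of maps $u_0Y_1u_1\cdots Y_Nu_Nb_0$ with these $y_j$.
Expand each $u_i$ into products of at most $\ell$ operators $\ad b$.
Every resulting map is obtained from an element of $W_{2k+t}$,
$1\leqslant t\leqslant h$, by substituting basis elements for its last $t$
variables. Hence all the maps~\eqref{EqBeta} lie in one space of dimension at
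most $\sum_{t=1}^hm^tc^G_{2k+t}(L)$. Since $wb_0\ne0$,
Lemma~\ref{LemPair} yields
$$\frac{d^{2k}}{(2k)^{d^2}}\leqslant\sum_{t=1}^hm^t\,c^G_{2k+t}(L).$$
Given $n\in\mathbb N$, choose $k$ with $2k\in\{n,n+1\}$. Applying
Lemma~\ref{LemStep} at most $h+1$ times to each summand, we obtain
$$\frac{d^n}{(n+1)^{d^2}}\leqslant
h\,m^h\bigl(m^3(n+h+1)^2\bigr)^{h+1}c_n^G(L).$$
As $h$ does not depend on $n$, this is the lower bound with
$r_1=-d^2-2h-2$.
\end{proof}

\section{Comparison with the earlier formula}\label{SecCompare}

In this section $G$ is finite and $L$ is not nilpotent. As in~\cite{Gor},
fix a Levi decomposition $L=B\oplus R$, where $R$ is the solvable radical and
$B$ is $G$-invariant. There the exponent is identified with the number
$$d(L):=\max\dim\frac{L}{\Ann(I_1/J_1)\cap\dots\cap\Ann(I_r/J_r)}.$$
The maximum is taken over the finite families of $G$-invariant ideals
$J_k\subset I_k$ of $L$ such that
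\begin{itemize}
\item[(C1)] each $I_k/J_k$ is irreducible under the joint action of $L$ and $G$;
\item[(C2)] $[AT_1,\ldots,AT_r]\ne0$ for all $G$-invariant $B$-submodules $T_k$
with $I_k=J_k\oplus T_k$.
\end{itemize}
(Here $AT_k=\sum_{s\geqslant0}(\ad L)^sT_k$ is the ideal generated by $T_k$.)

\begin{theorem}\label{ThCompare}
The number~\eqref{Eqd} equals $d(L)$.
\end{theorem}

We verify this without appealing to~\cite{Gor}. Since $d$ has been shown to be
$\lim\sqrt[n]{c_n^G(L)}$, it does not depend on the complement $A_0$,
which we are free to choose. Denote by $\varkappa(x)$ the component of $\ad x$
in $A_0$. Then $\varkappa$ is a representation of $L$ on the space $L$.

\begin{lemma}\label{LemDer}
One can choose $A_0$ so that all $\varkappa(x)$ are derivations of $L$.
\end{lemma}

\begin{proof}
Let $C$ be the centralizer of $B$ in $R$, and $H$ a Cartan subalgebra of $C$.
Weyl's theorem gives $R=C+[B,R]$, and $C=H+[C,C]$. So $L=B+H+[L,R]$.
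The ideal $[L,R]$ annihilates every finite dimensional irreducible $L$-module
\cite[Chapter~I, \S5]{Bou}. Hence $\ad[L,R]\subseteq J$, and $R$ acts on each
$M_i$ by scalars.

For $a\in H$ let $a_s$ be the semisimple part of $\ad a$. It is a derivation and
a polynomial in $\ad a$. The nilpotent operator $\ad a-a_s$ acts on each $M_i$
as a scalar, so it lies in $J$. Let $A_0$ be generated by $1$, $\ad B$, and all
the $a_s$. Then $A_0+J=A$. The generalized weight spaces of the nilpotent
algebra $H$ in $L$ are $B$-submodules on which the $a_s$ are scalar. By Weyl's
theorem, $L$ is a faithful completely reducible $A_0$-module. Thus $A_0$ is
semisimple, $A=A_0\oplus J$, and $\varkappa(b+a+z)=\ad b+a_s$ for $b\in B$,
$a\in H$, $z\in[L,R]$.
\end{proof}

Fix such an $A_0$, and let $\varepsilon_i$ be the unit of $A_i$. Then
$L=\bigoplus_i\varepsilon_iL$, and under $\varkappa$ the space
$\varepsilon_iL$ is a sum of copies of $M_i$.

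\begin{lemma}\label{LemChain}
Suppose that $y_k\in\varepsilon_{j_k}L$ for $1\leqslant k\leqslant t$, and
\begin{equation}\label{EqChain}
\varepsilon_{i_t}(\ad y_t)\cdots\varepsilon_{i_2}(\ad y_2)\,
\varepsilon_{i_1}y_1\ne0.
\end{equation}
Then $\{i_1,\ldots,i_t\}$ is linked and
$K(\{i_1,\ldots,i_t\})=K(\{j_1,\ldots,j_t\})$.
\end{lemma}

\begin{proof}
Clearly, the set is linked and $i_1=j_1$. For $k\geqslant2$ the map
$\varepsilon_{j_k}L\otimes\varepsilon_{i_{k-1}}L\to\varepsilon_{i_k}L$,
$y\otimes z\mapsto\varepsilon_{i_k}[y,z]$, is nonzero. By Lemma~\ref{LemDer}, it
is a homomorphism for the action $\varkappa$. So there is a nonzero
homomorphism $M_{j_k}\otimes M_{i_{k-1}}\to M_{i_k}$. By irreducibility,
it is surjective and embeds $M_{j_k}$ in $\Hom_F(M_{i_{k-1}};M_{i_k})$.
Hence an element of $\Ann M_{i_{k-1}}$ annihilates $M_{j_k}$ if and only if it
annihilates $M_{i_k}$. By induction,
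$\bigcap_k\Ann M_{i_k}=\bigcap_k\Ann M_{j_k}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThCompare}]
A factor $I_k/J_k$ satisfying (C1) is the sum of the $G$-translates of any of
its irreducible $L$-submodules. Therefore
\begin{equation}\label{EqClifford}
\Ann(I_k/J_k)=K(\{j\})\quad\text{whenever }\varepsilon_j(I_k/J_k)\ne0.
\end{equation}

First we show that $d\leqslant d(L)$. Let $\Omega$ be linked.
The algebra $A$ is spanned by products of operators $\ad y$ with
$y\in\bigcup_j\varepsilon_jL$. Inserting $1=\sum_i\varepsilon_i$ between the
factors, we find a product~\eqref{EqChain} with
$\Omega\subseteq\{i_1,\ldots,i_t\}$. Let $X_k$ be the $G$-invariant ideal
generated by $y_k$. Ideals are $A$-invariant, so $[X_1,\ldots,X_t]\ne0$.

Call a $G$-invariant ideal \textit{local} if, among the $G$-invariant ideals of
$L$ properly contained in it, there is a greatest one. By induction on the
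dimension, $X_k$ is a sum of local ideals, and we take this sum irredundant.
Choose a summand $I_k$ of each $X_k$ so that $[I_1,\ldots,I_t]\ne0$, and let
$J_k$ be the greatest $G$-invariant ideal properly contained in $I_k$.
Then (C1) holds. Every $G$-invariant complement $T_k$ to $J_k$ in $I_k$
satisfies $AT_k=I_k$, so (C2) holds too. By irredundancy, $X_k$ modulo the other
summands is a nonzero quotient of $I_k$. Hence $X_k$ maps onto $I_k/J_k$
compatibly with $L$ and $G$. The generator $y_k=\varepsilon_{j_k}y_k$ has
nonzero image, so~\eqref{EqClifford} and Lemma~\ref{LemChain} give
$$\bigcap_k\Ann(I_k/J_k)=K(\{j_1,\ldots,j_t\})
=K(\{i_1,\ldots,i_t\})\subseteq K(\Omega).$$

Now we show that $d(L)\leqslant d$. Let $I_k$, $J_k$,
$1\leqslant k\leqslant r$, satisfy (C1) and (C2). Put
$\Omega_k:=\{j\mid\varepsilon_j(I_k/J_k)\ne0\}$ and
$X_k:=\sum_{j\in\Omega_k}A\varepsilon_jI_k$. Then $X_k+J_k=I_k$. Moreover,
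$X_k$ is the smallest ideal $X\subseteq I_k$ such that $I_k/X$ has no
composition factor $M_j$, $j\in\Omega_k$. Twisting by $G$ permutes these
modules, so $X_k$ is $G$-invariant. By Weyl's theorem and averaging over $G$,
we can choose the complements $T_k$ inside $X_k$. Thus $[X_1,\ldots,X_r]\ne0$.

By the Jacobi identity, there is then a nonzero element
$(\ad y_t)\cdots(\ad y_2)y_1$ with $y_s\in\varepsilon_{j_s}L$ for all $s$,
such that $\{j_1,\ldots,j_t\}$ meets every $\Omega_k$. Inserting
$1=\sum_i\varepsilon_i$, we obtain a product~\eqref{EqChain}.
By Lemma~\ref{LemChain} and~\eqref{EqClifford}, the set
$\{i_1,\ldots,i_t\}$ is linked and
$$K(\{i_1,\ldots,i_t\})=K(\{j_1,\ldots,j_t\})
\subseteq\bigcap_k\Ann(I_k/J_k).\qedhere$$
\end{proof}

\end{document}
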